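\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{{\cal L}}
\newcommand{\KK}{{\cal K}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\bf\Large The Growth of Backward Clusters in a Hard Sphere Gas up to the Saturation Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\noindent ABSTRACT. We follow the deterministic motion of $N$ hard spheres at equilibrium, in the Boltzmann--Grad scaling, and count the particles that influence a tagged one during a time $t$. We prove that their number is $\exp\{(1+o(1))\min(rt,\log N)\}$, in mean and in probability, whenever $N$ and $t$ diverge, in any mutual relation. The constant $r$ is the rate predicted by the Boltzmann equation. The kinetic prediction therefore holds until it reaches the total number of particles, long after recollisions have appeared in the cluster. The proof uses no series expansion. It combines Liouville's theorem for an open system with a large deviation estimate.

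\section{Introduction}

Let $N$ spheres of diameter $\e$ move on the unit torus $\mathbb T^3$ and collide elastically, with
\[
N\e^2=1 .
\]
Their initial state is drawn from the Gibbs measure $\PP$: the positions are uniform subject to the exclusion, and the velocities are independent with density $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The flow is almost surely well defined and preserves $\PP$. There is no other source of randomness.

A particle $j$ belongs to the \emph{backward cluster} of particle $1$ at time $t$ if there is a chain of collisions $(j,j_1),(j_1,j_2),\dots,(j_l,1)$ at increasing times in $[0,t]$. We write $K_t$ for the number of such $j\ne1$, and $\langle K\rangle_t$ for its mean.

Kinetic theory replaces the cluster by a branching process. A particle of velocity $v$ meets a fresh Maxwellian particle of velocity $u$, and both continue with velocities
\[
v'=v-\om[\om\cdot(v-u)],\qquad u'=u+\om[\om\cdot(v-u)].
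\]
The mean evolution of this process is generated by
\begin{equation}\label{L}
\LL\phi(v)=\int_{\mathbb R^3\times S^2}du\,d\om\,\big((v-u)\cdot\om\big)_+M(u)\,\big\{\phi(v')+\phi(u')-\phi(v)\big\},
\end{equation}
which is self-adjoint in $L^2(M\,dv)$. Let $r$ be the top of its spectrum.

Our aim is to decide for how long the growth $e^{rt}$ describes the mechanical system. Since $K_t<N$, it cannot do so beyond $t=r^{-1}\log N$. We shall see that it does up to that time. For every sequence $t=t_N\to\infty$,
\begin{equation}\label{main}
\frac{\log\langle K\rangle_t}{\min\{rt,\log N\}}\to1,\qquad
\frac{\log K_t}{\min\{rt,\log N\}}\to1\quad\mbox{in probability}.
\end{equation}
The full statement, Theorem \ref{thm} in Section \ref{sec:size}, includes bounds that are uniform in $N$ and $t$.

Section \ref{sec:pre} bounds the law of the cluster by that of the branching process without its loss term. Section \ref{sec:kin} treats the branching process, and Section \ref{sec:con} shows that only a small fraction of the cluster takes part in recollisions. In Section \ref{sec:loss} we recover the loss term, up to an error $e^{\eta n}$ for a cluster of size $n$, with $\eta$ arbitrarily small. This is the main step. In Section \ref{sec:size} the error is absorbed by a large deviation bound.

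\bigskip
Backward clusters were introduced by Aoki, Pulvirenti, Simonella and Tsuji \cite{APST}. They proved exponential bounds for the homogeneous Boltzmann equation and observed exponential growth in molecular dynamics, but had no result on the particle system. Pulvirenti and Simonella \cite{PS} then obtained $\langle K\rangle_t=O(e^{Ct\log t})$ at equilibrium, uniformly in $N$, and pointed to the missing loss term as the reason why such estimates are not sharp. Our starting point, \eqref{crude} below, is a form of their change of variables.

Lanford's theorem \cite{La} has been extended to long times at equilibrium \cite{BGS,Fo,BGSS} and, by Deng, Hani and Ma \cite{DHM}, out of equilibrium. The times reached in these works grow no faster than $\log\log N$. Our time scale is $\log N$, with the optimal constant, although we ask a coarser question. The dynamical clusters of \cite{PSW,BGSS2} are different objects, since they ignore the order of the collisions.

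\bigskip
The idea of the proof is the following. The loss term is the probability that the rest of the gas avoids the cluster. If the cluster emitted Maxwellian particles at the rate at which it absorbs them, this probability would be fixed by Liouville's theorem. This is the mechanism of Burke's theorem for queues \cite{Bu}. Emissions disturb the gas, and we can control the disturbance only for a bounded time. A bounded time is enough, because an exponentially growing cluster has almost all of its history in its last few mean free times.

Two limitations should be noted. The argument needs the invariance of $\PP$. It also shows only that the cluster reaches the size $N^{1-o(1)}$, not that $K_t/N\to1$ afterwards.

\section{Preliminaries: open systems and typical trajectories}\label{sec:pre}

Fix $0<\delta<1/100$ and set
\[
k=\lceil N^\delta\rceil,\quad V=\log N,\quad t_*=\log^2N,\quad \gamma=\delta/20,
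\]
\[
\rho=N^{-1/2+\gamma},\quad \sigma_0=N^{-\delta/4},\quad \sigma_1=\rho/(10V).
\]
We always take $N$ large in terms of the fixed parameters. The notation $a\lesssim b$ means $a\le C(\log N)^Cb$, where $C$ may depend on them.

By reversibility and stationarity we may work with forward clusters. Let $S_0=\{1,\dots,k\}$ be the set of \emph{seeds}. A particle joins the cluster $S_t$ when it collides with a member, and we call this a \emph{capture}. A collision between two members is a \emph{recollision}. The seeds and the captures form the \emph{history} of the cluster, which determines the motion of its members. Put
\[
\nu(v)=\pi\int|v-u|M(u)\,du,\qquad
\Lambda_t=\int_0^t\sum_{a\in S_s}\nu(v_a(s))\,ds,\qquad
W_t=\sum_{a\in S_t}(1+|v_a(t)|^2).
\]
We have $0<\nu_0\le\nu(v)\le C(1+|v|)$, and $W_t$ is nondecreasing. Let $\tau_n$ be the time at which $\Lambda$ reaches $n$. The levels $n$ will satisfy $k\le n\le N^{1-\delta}$.

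\subsection{Liouville's theorem with captures and emissions}

Let $m=\sum_j\frac{N^j}{j!}\prod_{i\le j}M(v_i)\,dx_idv_i$, restricted to configurations without overlaps. Write $m_j$ for the mass of the $j$-th term and $|m|=\sum_jm_j$.

For $j<N$, the volumes $Z_j$ of allowed positions satisfy $1-5\e\le Z_{j+1}/Z_j\le1$. Hence the $j$-particle marginal of $\PP$ is at most $2^jM^{\otimes j}$. Moreover $m_{N-j}/m_N\le e^{6j\e-j(j-1)/2N}\le C$, while $m_{j+1}/m_j\le N/(j+1)$ for all $j$. So $|m|\le CNm_N$. As $k^2\ll N$, the joint law of the seeds and of the remaining configuration $Y$ is at most
\begin{equation}\label{gc}
CN\prod_{i\le k}M(v_i)\,dx_idv_i\ \frac{m(dY)}{|m|}.
\end{equation}

Now let finitely many \emph{marked points} move according to a rule that depends on the seeds, on auxiliary independent variables, and on the past captures. The cluster is the first example. The \emph{environment} is a hard sphere system from which a particle is removed (captured) when it arrives at distance $\e$ from a marked point. If that point has state $(x,v)$ and the particle has state $(x+\e\om,u)$, we give the event the weight
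\[
d\mu=|(v-u)\cdot\om|\,M(u)\,dt\,du\,d\om,\qquad (v-u)\cdot\om>0.
\]
An \emph{emission} is the addition to the environment of a particle at such a position, with $(v-u)\cdot\om<0$. It has the same weight. If $Y_0,Y_t$ are the initial and final states of the environment, then
\begin{equation}\label{liou}
m(dY_0)\prod_{\rm emissions}d\mu=m(dY_t)\prod_{\rm captures}d\mu
\end{equation}
as a change of variables.

To see this, cut time into intervals so short that each capture or emission is alone in its interval and is isolated from the other collisions. In an interval without such events, $m$ is preserved by the flow. In an interval with one event, the path of the marked point before the event is fixed by earlier data. Replacing the position of the captured or emitted particle by $(t,\om)$ then has Jacobian $\e^2|(v-u)\cdot\om|$, and $N\e^2=1$. Composing these steps gives \eqref{liou}; compare \cite[Section 3.1]{PS}.

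Let $\QQ$ be the law of the following Markov process, which has no environment. The seeds are independent, uniform and Maxwellian, and each marked point makes captures with intensity $d\mu$. The process is stopped if the hard sphere motion that it prescribes is not defined. A history up to time $t$ has density $e^{-\Lambda'_t}\prod d\mu$, where $\Lambda'_t=\int_0^t\sum_{\rm marked}\nu$. For the cluster, $\Lambda'=\Lambda$.

In the absence of emissions, $Y_0$ is recovered from $Y_t$ and the captures by running the environment backwards. We may therefore integrate $Y_t$ in \eqref{liou}. Together with \eqref{gc} this gives
\begin{equation}\label{crude}
d\PP\le CN\,e^{\Lambda'_\tau}\,d\QQ\qquad\mbox{on histories up to a bounded stopping time }\tau .
\end{equation}
The case of a stopping time follows from that of a fixed time by erasing the marked points at $\tau$.

\subsection{Typical trajectories}

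Call a particle \emph{crowded} at a given time if another one is within distance $\rho$. Let $G$ be the event that, during $[0,t_*]$:
\begin{itemize}
\item[(G1)] all speeds are at most $V$;
\item[(G2)] every ball of radius $s$ contains at most $C(Ns^3+\log N)$ centres;
\item[(G3)] for every set $S$ of labels, every $T\ge1$ and every interval $I$ of length at most $T$,
\[
\int_I\#\{a\in S\ \mbox{crowded}\}\,dt\le2T|S|N^{-\gamma}+N^{16\gamma}.
\]
\end{itemize}
We check that $\PP(G^c)\le N^{-12}$.

By stationarity, the mean number of collisions producing a speed above $V$ is $\lesssim Ne^{-V^2/4}$. The initial speeds obey the same bound, which settles (G1). A given ball contains $j$ centres at a given time with probability at most $(CNs^3/j)^j$. A union bound over a polynomial net of times, centres and radii then gives (G2).

For (G3) put $\ell=N^{-1/3-\gamma}$, $w=N^{-1/6+4\gamma}$, and divide time into steps of length $\ell/4V$. At the beginning of a step, join the particles at distance at most $\ell$. A component with more than $j$ particles exists with probability at most $C_jN^{1-3\gamma j}$, so for a large constant $j$ we may assume that this never happens.

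During the step, different components stay farther apart than $\rho$. The number of collisions of $j$ equal balls in $\mathbb R^3$ is bounded by a constant depending only on $j$ \cite{BFK}. Hence, in each step, a particle spends a time at most $C_j\rho/w$ within distance $\rho$ of particles whose relative speed exceeds $w$. This is a fraction $\lesssim N^{-2\gamma}$ of the step, and accounts for the first term of (G3).

Let $X_t$ be the number of particles having a neighbour within $\rho$ with relative speed at most $w$. In the expansion of $\EE X_t^p$ there are at most $p$ connected groups of particles, and each contributes at most $C_pN^2\rho^3w^3=C_pN^{15\gamma}$. Jensen's and Markov's inequalities, with $p$ large, give $\int_0^{t_*}X_t\,dt\le N^{16\gamma}$ with the required probability.

\medskip
We denote by $G^*$ the set of histories of the cluster for which (G1)--(G3) hold when only current members of the cluster are taken into account. It contains all the histories coming from $G$.

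\section{The kinetic model}\label{sec:kin}

Write $\LL=\KK-\nu$. Under $d\mu/dt$ the direction of $v'-u'$ is uniform, and each of $v'$, $u'$ has density
\begin{equation}\label{kernel}
q(v,z)=\frac{1}{\sqrt{2\pi}\,|z-v|}\,e^{-(z\cdot e)^2/2},\qquad e=\frac{z-v}{|z-v|}.
\end{equation}
Thus $\KK$ has kernel $2q$. It is symmetric and compact in $L^2(M)$ \cite[Chapter 7]{CIP}. By Cauchy--Schwarz it maps $L^2(M)$ into locally bounded functions. Testing $\LL$ on $\phi=1$ shows that $r\ge\int\nu M=4\sqrt\pi$.

We need approximate eigenfunctions that are almost conserved in recollisions. Let $\cal C$ be the class of functions of the form $a|v|^2+\psi(v)$, with $a$ constant and $\psi$ bounded.

\medskip
\emph{A subsolution.} Let $r_B$ be the top of the spectrum of $\LL$ restricted to functions supported in a centred ball $B$. Choose $B$ so large that $r_B\ge r-\delta/2$ and that $\nu\ge r$ outside $B$. By compactness of $\KK$, $r_B$ is an eigenvalue, with an eigenfunction $\chi\ge0$.

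On $B$ we have $\chi=\KK\chi/(r_B+\nu)$, so $\chi$ lies there between two positive constants. Moreover $\LL\chi\ge r_B\chi$ everywhere, and $\LL1=\nu$. Hence $\phi^-=1+A\chi$ satisfies $\LL\phi^-\ge(r-\delta)\phi^-$ for $A$ large.

\medskip
\emph{A supersolution.} Put $\lambda=r+\delta/2$ and $h=1+|v|^2$. Conservation of energy gives $\LL h\le C(1+|v|)$, so $(\lambda-\LL)h\ge-C_0{\bf 1}_{B}$ for some ball $B$. Let now $\chi=C_0(\lambda-\LL)^{-1}{\bf 1}_B$. This function is nonnegative and locally bounded.

Choose $A$ with $\chi\le Ah$ on $B$, and put $f=(\chi-Ah)_+$. Where $f>0$ we have $(\lambda+\nu)f\le\KK f$. Therefore $\lambda\|f\|^2\le\langle f,\LL f\rangle\le r\|f\|^2$, and $f=0$. So $g=h+\chi$ satisfies $\LL g\le\lambda g$ and $h\le g\le(A+1)h$.

Define $\phi^+=g$ for $|v|\le V_1$ and $\phi^+=(A+1)h$ for $|v|>V_1$. If $V_1$ is large, then $\LL\phi^+\le(A+1)\LL h\le\delta\phi^+$ for $|v|>V_1$.

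For $|v|\le V_1$ use \eqref{kernel} in the variables $e$ and $y=z\cdot e$. Since $|z|^2=|v|^2+y^2-(v\cdot e)^2$, the condition $|z|>V_1$ forces $|y|>|v\cdot e|$. It follows that $|z-v|\le2|y|$ and
\[
\KK\big(h{\bf 1}_{|\cdot|>V_1}\big)(v)\le Ch(v)\,e^{-(V_1^2-|v|^2)/4}\int_{S^2}e^{-(v\cdot e)^2/4}\,de\le\frac{C}{V_1}\,h(v).
\]
For $V_1$ large this gives $\LL\phi^+\le(r+\delta)\phi^+$.

\medskip
We have thus found $\phi^\pm\in\cal C$, with $\phi^\pm\ge1$ and $\phi^-$ bounded, such that
\begin{equation}\label{subsup}
\LL\phi^-\ge(r-\delta)\phi^-,\qquad\LL\phi^+\le(r+\delta)\phi^+ .
\end{equation}
Incidentally, \eqref{subsup} identifies $r$ with the growth rate of the kinetic cluster of \cite{APST} at equilibrium.

\medskip
Consider now the cluster under $\QQ$. For $\phi\in\{1,\phi^-,\phi^+\}$ put $\Phi_t=\sum_{a\in S_t}\phi(v_a)$ and write
\begin{equation}\label{dec}
\Phi_t-\int_0^t\sum_{a\in S_s}\LL\phi(v_a)\,ds=\Phi_0+{\cal M}_t+{\cal R}_t .
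\end{equation}
Here ${\cal M}$ is the compensated sum of the jumps at captures, and ${\cal R}$ is the sum of the jumps at recollisions.

The captures in which a particle takes part cut its life in the cluster into \emph{periods}. The quadratic part of $\phi$ is conserved in recollisions, and the changes of the bounded part telescope within each period. Hence
\begin{equation}\label{R}
|{\cal R}_t|\le C\,\#\{\mbox{periods containing a recollision before }t\}.
\end{equation}

At a capture, $\Phi$ jumps by at most $C(1+|u|^2)$ and $W$ jumps by $1+|u|^2$. Therefore $\exp(\theta{\cal M}_t-C\theta^2\Lambda_t)$, for small $|\theta|$, and $\exp(W_t/8-C\Lambda_t)$ are supermartingales. Also $\EE_\QQ e^{W_0/8}\le C^k$. For $0<\alpha<1$ and an absolute constant $R_0$ we deduce
\begin{equation}\label{mart}
\QQ\Big(\sup_{t\le\tau_n}|{\cal M}_t|>\alpha n\Big)\le2e^{-c\alpha^2n},\quad
\QQ(W_0>\alpha n)\le C^ke^{-\alpha n/8},\quad
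\QQ(W_{\tau_n}>R_0n)\le e^{-n}.
\end{equation}
The exponential martingale of a counting process gives, for any predictably selected class of captures and $j\ge b$,
\begin{equation}\label{count}
\QQ\big(\mbox{their number is}\ge j,\ \mbox{their integrated rate is}\le b\big)\le(eb/j)^j .
\end{equation}

\section{Estimate of the contacts}\label{sec:con}

The estimate of this section is used twice: for the recollisions of the cluster, and for the disturbances caused by emissions.

\subsection{Free trees}

A \emph{free tree} is a branching system of points which move on straight lines and make captures with intensity $d\mu$, with no other interaction. Its \emph{root} lies on a particle of velocity $v$, $|v|\le V$, and has parameters $(u,\om)$ distributed according to the normalized $d\mu$. There are two kinds.
\begin{itemize}
\item[(A)] The root is a capture, and the tree starts with the two outgoing particles. Each later capture replaces a point at $x$ by two, with states $(x,v')$ and $(x+\e\om,u')$. All points have the type \emph{real}.
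\item[(B)] The root is an emission, and the tree starts with the emitted point, which has the type \emph{virtual}. It is \emph{dormant}, meaning that it makes no captures, until the age $\sigma_0$. Each capture produces the two points above, which inherit the type of the capturing point, and a third point $(x+\e\om,u)$ of the opposite type.
\end{itemize}
Fix $T$ and $D$. We follow a free tree only while its age is at most $T$, it has made fewer than $D$ captures, and all captured or emitted speeds are at most $V$. Its speeds and capture rates are then $\lesssim1$.

A \emph{self-contact} occurs when two points of the same type are within distance $\e$, other than an outgoing pair at the instant of its creation. Call the tree \emph{singular} if it has a self-contact or if, for kind A, one of its initial velocities is within $1/\log N$ of $v$. We claim that, uniformly in $v$,
\begin{equation}\label{sing}
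{\rm Prob}(\mbox{singular})\to0 .
\end{equation}

By \eqref{kernel}, a new velocity falls in a given set of volume $b\le1$ at a rate $\lesssim b^{2/3}$. This disposes of the second condition. It also shows that, with probability tending to one, coexisting points created at different captures have relative speed at least $\e^{1/4}$. The same holds for points created together, whose relative speeds are $|v-u|$, $|(v-u)\cdot\om|$ and $|(v-u)\wedge\om|$.

Two such points spend a time $\lesssim\e^{1/4}$ within distance $\e^{1/2}$. So, with probability tending to one, no capture is made by a point having another within $\e^{1/2}$. At any other capture, a new point can meet an older one only if its velocity lies in a set of volume $\lesssim\e$, namely a cone of aperture $C\e^{1/2}$ for each of $\lesssim1$ periodic images. Finally, an outgoing pair can meet again only by going round the torus, which confines its isotropic relative velocity to a solid angle $\lesssim\e^2$. This proves \eqref{sing}.

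\medskip
Next we bound the probability that a nonsingular tree has, at age $\sigma\ge\sigma_1$, a point in a given ball of radius $\lesssim\e$. Follow one line of descent. Its first velocity $z$ has density $\lesssim1$. At each later capture use the relative velocity of the captured particle as a variable, and bound $M$ and the survival factors by $1$. These variables have total weight $\lesssim1$.

Up to an error $\e$, the final position is $x_0+\sigma z+y$, where $x_0$ is the root and $y$ does not depend on $z$. Integrating first in $z$, we find that the probability is $\lesssim(\e/\sigma)^3$.

Now fix a family of \emph{targets}, that is, paths of speed $\lesssim1$, each defined on its own time interval. An \emph{external contact} occurs when a point of the tree is within distance $\e$ of a target. Divide the ages into intervals $[\sigma,\sigma+\e]$, and let ${\cal N}(\sigma)$ count the targets which, in such an interval, come within the range of the tree, a distance $\lesssim\sigma$ from $x_0$.

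A contact in that interval puts a point of the tree, at age $\sigma$, within distance $\lesssim\e$ of the first position of the target in the interval. Hence a nonsingular tree has an external contact with probability $\lesssim\sum_\sigma(\e/\sigma)^3{\cal N}(\sigma)$. This bound is
\begin{equation}\label{far}
\lesssim n\e^2\sigma_0^{-2}\le N^{-\delta/2}\quad\mbox{for ages in }[\sigma_0,T],\mbox{ if there are }O(n)\mbox{ targets},
\end{equation}
\begin{equation}\label{near}
\lesssim\sigma_0+(\e/\sigma_1)^2\lesssim N^{-2\gamma}\quad\mbox{for ages in }[\sigma_1,\sigma_0],\mbox{ if the targets satisfy (G2)}.
\end{equation}

\subsection{Many trees}

After a contact, a tree may change the targets of the others. To deal with this we use the following elementary fact, a variant of the random time change for point processes.

Let $\xi_1,\dots,\xi_j$ be independent, and attach to each a time $h_i(\xi_i)\in[0,\infty]$. We \emph{open} the variable with the smallest finite time, breaking ties by the index. After an opening at time $h$, the remaining functions $h_i$ may be redefined in terms of the opened variables, but only on $\{h_i>h\}$, where they must stay larger than $h$. Then we repeat. If every function $h_i$ that can occur is finite with probability at most $p$, then
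\begin{equation}\label{open}
{\rm Prob}(\mbox{all the variables are opened})\le p^j .
\end{equation}

We prove the bound $\prod p_i$ by induction on $j$, for finite measures $\pi_i$ with $\pi_i(h_i<\infty)\le p_i$ at every stage. Fix the first opened variable $\xi_l$ and its value. Each other $\pi_i$ is then restricted to the values that come later. This lowers $p_i$ by the mass $f_i$ of the values that come earlier. By induction the total mass is at most
\[
\sum_l\int_{h_l<\infty}\pi_l(d\xi_l)\prod_{i\ne l}(p_i-f_i).
\]
Complete each law of the finite times $h_i$ to total mass $p_i$ by an atom at $+\infty$. The sum is then the product measure of the disjoint events ``$l$ comes first, at a finite time'', and is at most $\prod p_i$.

\medskip
Consider now a Markov system of points containing disjoint trees, all of kind A or all of kind B, numbered in the order of their roots. Assume the following.
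\begin{itemize}
\item[(H)] Tree $i$ is driven by its own independent variable $\xi_i$, which includes the parameters $(u,\om)$ of the root. Until its first contact it evolves as a free tree and has no influence on the motion of the other points.
\end{itemize}
The targets of a tree are all the other points. For kind B, contacts are counted only from the age $\sigma_0$ on.

Given $R$, say that the system is \emph{under control} in a time interval of length at most $T$ containing the roots if
\begin{itemize}
\item at most $Rn$ points are ever present;
\item all captured, emitted and real speeds are at most $V$, and all other speeds are $\lesssim1$;
\item for kind A, the points satisfy (G2).
\end{itemize}
Call a tree \emph{bad} if in this interval it has a contact or makes $D$ captures. For kind A, we leave out the trees having an external contact before the age $\sigma_1$.

Suppose that the system is under control and has $\alpha n$ bad trees, and take $D\ge4R/\alpha$. At most $\alpha n/4$ trees make $D$ captures. By \eqref{sing}, applied successively in the order of the roots, the probability of $\alpha n/4$ singular free trees is at most $2^{Rn}o(1)^{\alpha n/4}$. Otherwise, at least $\alpha n/2$ nonsingular trees have a first contact which is external.

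Draw an arrow from each of these to the tree, if any, containing the target that it meets. A graph with at most one outgoing arrow per vertex is 3-colourable. So we can select a set $J$ of $\lceil\alpha n/6\rceil$ trees, none of which has its first contact with another tree of $J$. There are at most $2^{Rn}$ possible sets $J$.

Fix $J$ and all the randomness except $(\xi_i)_{i\in J}$. Run the system with the trees of $J$ left out, halting if the control fails. Let $h_i(\xi_i)$ be the first time at which the free tree $i$ has a contact, at an admitted age, with a present point outside the trees of $J$. Put $h_i=\infty$ if there is none or if the tree is singular. When $\xi_i$ is opened, insert tree $i$ in its current state and continue with it.

This is a procedure of the type \eqref{open}. By \eqref{far} and \eqref{near} we may take $p=N^{-\gamma}$. On the event under study, (H) shows that the procedure reproduces the actual system minus the unopened trees, and hence opens all of $J$. The event therefore has probability at most $2^{Rn}N^{-\gamma\alpha n/6}$. We have proved:

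\begin{prop}\label{trees}
Assume {\rm (H)}, fix $T,R,\alpha,A>0$, and let $D\ge4R/\alpha$. For $N$ large and $k\le n\le N^{1-\delta}$, the probability that the system is under control and has at least $\alpha n$ bad trees is at most $e^{-An}$.
\end{prop}

\subsection{Recollisions of the cluster}

We work under $\QQ$, on the event
\[
G^*\cap\{\tau_n-\tau_{\alpha n}\le T,\ \tau_n\le t_*,\ W_{\tau_n}\le R_0n\},
\]
and count the periods in \eqref{R}. The seeds start $k$ periods and each capture starts two.

The number of captures before $\tau_{\alpha n}$ is at most $2\alpha n$, except with probability $e^{-c\alpha n}$. Divide $[\tau_{\alpha n},\tau_n]$ into layers of a small fixed length $b$. Call a capture \emph{repeated} if the capturing particle has already taken part in a capture in the same layer. By Cauchy--Schwarz, repeated captures have integrated rate at most $C(TR_0n)^{1/2}(bR_0n)^{1/2}$. By \eqref{count}, for $b$ small there are at most $\alpha n$ of them, except with probability $e^{-n}$.

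By (G1) and (G3), the captures made by crowded particles have integrated rate $o(n)$. So the same conclusion holds for them.

The captures of one layer which are not repeated are roots of disjoint trees of kind A, each consisting of the two outgoing particles and their descendants by captures. These trees satisfy (H). Apply Proposition \ref{trees} to each of the $\lceil T/b\rceil$ layers, with $\alpha/\lceil T/b\rceil$ in place of $\alpha$. Altogether there are at most $\alpha n$ bad trees, except with probability $e^{-n}$.

It remains to observe that a tree with an external contact before the age $\sigma_1$ has a crowded root. Trace the two particles in contact back to the time of the root, through the captures that brought them into the cluster. Each capture shifts the position by $\e$. Each of the two chains has at most $C\log N$ links, since otherwise too many of its particles would lie in one ball of radius $\rho$, against (G2). The capturing particle therefore had another member of the cluster within distance $2V\sigma_1+C\e\log N<\rho$.

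Thus at most $k+10\alpha n$ periods contain a recollision. Let ${\cal D}_n$ be the event that $W_{\tau_n}\le R_0n$ and
\begin{equation}\label{D}
\sup_{t\le\tau_n}\Big|\Phi_t-\int_0^t\sum_{a\in S_s}\LL\phi(v_a)\,ds\Big|\le C_1\alpha n\qquad\mbox{for }\phi=1,\phi^-,\phi^+,
\end{equation}
where $C_1$ is a large constant depending only on $\delta$. Combining the count above with \eqref{dec}--\eqref{mart}, we obtain:

\begin{prop}\label{markov}
For every $\alpha\in(0,1)$ there are $c_1\in(0,1)$ and $\Gamma_1$, depending only on $\alpha$ and $\delta$, such that for every fixed $T$, for $N$ large and $\Gamma_1k\le n\le N^{1-\delta}$,
\[
\QQ\big(G^*\cap\{\tau_n-\tau_{\alpha n}\le T,\ \tau_n\le t_*\}\cap{\cal D}_n^c\big)\le e^{-c_1n}.
\]
\end{prop}

It will matter that $c_1$ does not depend on $T$.

\section{Recovery of the loss term}\label{sec:loss}

At the time $\tau_n$, the bound \eqref{crude} loses a factor $e^n$, which is too large to be absorbed by Proposition \ref{markov}. Fix $0<\eta<e^{-2}$ and $T\ge1$. We shall remove most of this factor on the event
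\[
{\cal E}_n=\{\tau_n-\tau_{\eta n}\le T,\ \tau_n\le t_*\}.
\]

\subsection{Transparent emissions}

Given the initial state, consider emissions from the members of the cluster during $[\tau_{\eta n},\tau_n]$. Their total weight is $(1-\eta)n$. Call a finite set of emissions \emph{transparent} if the particles can be inserted in the environment and if, after the insertion, the history of the cluster up to $\tau_n$ is unchanged. Let
\[
{\cal Z}=\sum_{j\ge0}\frac1{j!}\int{\bf 1}\big(\{e_1,\dots,e_j\}\mbox{ is transparent}\big)\,d\mu(e_1)\cdots d\mu(e_j).
\]

The history and the final state of the modified environment determine both $Y_0$ and the transparent set. Indeed, run the environment backwards, reinserting the captured particles: the particles which run into the cluster are exactly the emitted ones. So \eqref{gc} and \eqref{liou} give, for any set $A$ of histories up to $\tau_n$,
\begin{equation}\label{burke}
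\EE\big[{\bf 1}_A\,{\cal Z}\big]\le CN\,e^n\,\QQ(A).
\end{equation}

Now draw the emissions as a Poisson process of intensity $d\mu$. Call the initial state \emph{open} if, with probability at least $1/2$, one gets a transparent set by discarding at most $\eta n$ emissions. The mean number of ways of doing so is at most $e^{-(1-\eta)n}{\cal Z}\sum_{j\le\eta n}n^j/j!$. Hence
\begin{equation}\label{Z}
{\cal Z}\ge\tfrac12\,e^{(1-\eta)n}(\eta/e)^{\eta n}\qquad\mbox{for open states}.
\end{equation}
It remains to show that states which are not open are rare.

\subsection{The wake of an emission}

We leave the true trajectory untouched, and attach to each Poisson emission with $|u|\le V$ a tree of kind B, its \emph{wake}. Real points are particles of the gas, and they follow the true dynamics. Virtual points move freely and pass through the marked points.

After its dormant phase, a point of the wake captures any unmarked particle that reaches distance $\e$ from it, with the following effect.
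\begin{itemize}
\item If the capturing point is virtual, the particle goes on undeflected as a real point. The outcome $(v',u')$ of the collision is recorded by two virtual points.
\item If the capturing point is real, the collision does occur. The undeflected motion of the particle is recorded by a new virtual point.
\end{itemize}
This is the branching rule (B). Once a wake has made $D$ captures, we erase its virtual points and create no new ones. Its real points stay marked and continue to capture. Virtual speeds therefore never exceed $\sqrt{D+1}\,V$ on $G$.

The cluster and the wakes together form a system of marked points in the sense of Section \ref{sec:pre}, from which nothing is actually emitted. Its real points collide with one another, and a real point joins the cluster if it collides with a member.

Call an emission \emph{obstructed} if $|u|>V$, or if while dormant it touches a particle of the gas (apart from its initial contact with the emitter) or another dormant point. \emph{The emissions that are not obstructed, and whose wakes are not bad up to $\tau_n$, form a transparent set.}

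To verify this, remove from the true trajectory the real points of these wakes, from the time of their capture, and add their virtual points. In the absence of contacts, the removed and the added points meet only unmarked particles. At each such meeting the branching rule makes precisely the required correction. The result is a hard sphere trajectory of the environment with the chosen emissions. None of the removed or added points touches the cluster after its emission or capture, so the history of the cluster is the same.

\medskip
\emph{Size of the marked system.} Let $W'_t$ be the sum of $W_0$, of $2(1+|u|^2)$ over all captures, and of $1+|u|^2$ over all emissions. It bounds the number of points created and their energy, so $\dot\Lambda'\le CW'$. As before, $\exp(W'_t/8-C\Lambda'_t)$ is a supermartingale under $\QQ$, with constants independent of $D$.

Let $\tau'$ be the first time at which $W'$ exceeds the barrier
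\[
\beta(t)=R_1n\exp\{R_1(t-\tau_{\eta n})_+\}.
\]
Before $\tau_{\eta n}$ only the cluster is marked, so $\Lambda'_{\tau'}\le n+C\beta(\tau')/R_1\le C'\beta(\tau')/R_1$. For a large absolute constant $R_1$ this gives
\[
e^{\Lambda'_{\tau'}}\le e^{W'_{\tau'}/8-C\Lambda'_{\tau'}}\,e^{-R_1n/16}.
\]
By \eqref{crude}, the event $\tau'\le\tau_{\eta n}+T$ then has probability at most $CN\,C^ke^{-R_1n/16}\le e^{-2n}$. Outside this event, on ${\cal E}_n$,
\begin{equation}\label{size}
W'_{\tau_n}\le Rn,\qquad\Lambda'_{\tau_n}\le Rn,
\end{equation}
with $R$ depending only on $T$.

\medskip
\emph{Bad wakes.} Under $\QQ$ the wakes satisfy (H), because a wake acts on the other points only through collisions of its real points. On $G\cap{\cal E}_n$, \eqref{size} puts the system under control. Take $D\ge8R/\eta$, and apply Proposition \ref{trees} with $\alpha=\eta/2$ and $A=R+3$. Then use \eqref{crude}, which costs a factor $CNe^{Rn}$.

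We conclude that, for the gas and the Poisson emissions jointly, the probability of $G\cap{\cal E}_n$ together with $\eta n/2$ bad wakes is at most $2e^{-2n}$. By Markov's inequality, outside a subset of $G\cap{\cal E}_n$ of measure $9e^{-2n}$, we have $|S_{\tau_n}|\le Rn$, and the conditional probability of $\eta n/2$ bad wakes is at most $1/4$.

\medskip
\emph{Obstructed emissions.} Fix a trajectory in $G\cap{\cal E}_n$ with $|S_{\tau_n}|\le Rn$. The emissions with $|u|>V$ have weight $o(n)$. By (G1) and (G3), so do those from crowded particles.

Any other emission touches no particle before the age $\sigma_1$. By \eqref{near}, with all the particles of the gas as targets, it touches one before the age $\sigma_0$ with probability $o(1)$.

Finally, fix a dormant point $y(t)$. By (G2), the rate at time $t$ of the emissions that touch it while both are dormant is
\[
\lesssim\sum_a\min\big\{1,\ \e^2|x_a(t)-y(t)|^{-2}\big\}\lesssim1 .
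\]
Integrating over the dormant phase, we find that the mean number of touching pairs is $\lesssim n\sigma_0$.

The mean number of obstructed emissions is therefore $o(n)$, and it exceeds $\eta n/2$ with conditional probability less than $1/4$.

\medskip
It follows that the states of $G\cap{\cal E}_n$ which are not open have measure at most $e^{-n}$. Inserting \eqref{Z} in \eqref{burke}, we arrive at:

\begin{prop}\label{comp}
Fix $0<\eta<e^{-2}$ and $T\ge1$. For $N$ large, $k\le n\le N^{1-\delta}$, and every set $A$ of histories up to $\tau_n$,
\[
\PP(G\cap{\cal E}_n\cap A)\le e^{3\eta\log(1/\eta)\,n}\,\QQ(A)+e^{-n}.
\]
\end{prop}

\section{Estimate of the cluster size}\label{sec:size}

We choose the constants in the following order.
\begin{itemize}
\item $\alpha$ is small in terms of $\delta$, and $c_1,\Gamma_1$ are given by Proposition \ref{markov}.
\item $\eta\le\min\{\alpha,e^{-3}\}$ satisfies $3\eta\log(1/\eta)\le c_1/2$.
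\item $\Gamma\ge\max\{\Gamma_1,\nu_0\}$ is an arbitrarily large integer.
\item $T=(\Gamma+4\log(1/\eta))/\nu_0$.
\end{itemize}
Put $n_0=\Gamma k$ and $n_1=\lfloor N^{1-\delta}\rfloor$. For $n_0\le n\le n_1$, Propositions \ref{markov} and \ref{comp} give
\begin{equation}\label{step}
\PP(G\cap{\cal E}_n\cap{\cal D}_n^c)\le2e^{-c_1n/2}.
\end{equation}

The condition ${\cal E}_n$ propagates by induction. Since $\dot\Lambda\ge\nu_0k$, we always have $\tau_{n_0}\le\Gamma/\nu_0$. Suppose that ${\cal D}_j$ holds for all integers $n_0\le j<n$. Taking $\phi=1$ in \eqref{D} gives $|S_{\tau_j}|\ge j/2$, so $\dot\Lambda\ge\nu_0\Lambda/4$ on $[\tau_{n_0},\tau_n]$. Hence $\tau_n-\tau_{\eta n}\le T$ and $\tau_n\le C\log N\le t_*$.

The first level at which ${\cal D}_n$ fails therefore satisfies ${\cal E}_n$. Summing \eqref{step}, we see that all the events ${\cal D}_n$, $n_0\le n\le n_1$, hold on $G$ outside a set of measure $e^{-c_1\Gamma k/4}$.

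Assume that they hold, and let $\tau_{n_0}\le t\le\tau_{n_1}$. Then $\Lambda_t\le2|S_t|\le2\Phi^\pm_t$. For $\alpha$ small, \eqref{subsup} and \eqref{D} give
\[
\Phi^-_t\ge(r-2\delta)\int_0^t\Phi^-_s\,ds,\qquad
\Phi^+_t\le(r+2\delta)\int_0^t\Phi^+_s\,ds .
\]
The first integral is at least $k$ at time $\Gamma/\nu_0$. The second is at most $Ck$ at time $\tau_{n_0}$, where $C$ depends on $\Gamma$. Gronwall's lemma yields $cke^{(r-2\delta)t}\le|S_t|\le Cke^{(r+2\delta)t}$ up to $\tau_{n_1}$.

In particular $\tau_{n_1}\ge(\log N)/2r$. After $\tau_{n_1}$ we have $n_1/2\le|S_t|\le N$ and $N^\delta\le e^{2r\delta t}$. Thus, on $G$ and outside a set of measure $e^{-c_1\Gamma k/4}$,
\begin{equation}\label{seeds}
\min\big\{cke^{(1-3\delta)rt},\ \tfrac13N^{1-\delta}\big\}\le|S_t|\le Cke^{(1+3\delta)rt}\qquad\mbox{for all }t\ge0 .
\end{equation}

\medskip
We now pass from $k$ seeds to one. Let $F_t(i)$ and $B_t(i)$ be the forward and the backward cluster of $i$ over $[0,t]$, both including $i$. The two families have the same law, and $j\in F_t(i)$ if and only if $i\in B_t(j)$. By symmetry, we may regard the seeds as a uniformly random set of $k$ labels, independent of the trajectory.

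\emph{The largest cluster.} A given particle is a seed with probability $k/N$. So \eqref{seeds} implies, with probability at least $1-N^{-11}$,
\begin{equation}\label{max}
\max_i|F_t(i)|\le Cke^{(1+3\delta)rt}.
\end{equation}

\emph{The mean.} Since $\EE|S_t|\le k\,\EE|F_t(1)|$, the lower bound in \eqref{seeds} gives
\[
1+\langle K\rangle_t\ge c\min\{e^{(1-3\delta)rt},N^{1-2\delta}\}.
\]
For $t\ge(\log N)/4r$, \eqref{max} gives $1+\langle K\rangle_t\le Ce^{(1+7\delta)rt}$.

For smaller $t$, \eqref{max} shows that all the sets $B_t(j)$ have at most $N^{1/2}$ elements, with probability at least $1-N^{-11}$. Such a set contains a seed with probability at least $k|B_t(j)|/2N$. Summing over $j$, we get $\EE|S_t|\ge\frac k2\langle K\rangle_t$. The upper bound in \eqref{seeds} then gives $\langle K\rangle_t\le Ce^{(1+3\delta)rt}$.

\emph{A typical cluster.} Call $i$ \emph{slow} if $|F_t(i)|<\min\{ce^{(1-3\delta)rt},\frac16N^{1-2\delta}\}$. Suppose that a fraction at least $p>0$ of the particles is slow. Then all the seeds are slow with probability at least $(p/2)^k$, and in that case \eqref{seeds} fails.

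This supposition therefore has probability at most $N^{-12}+(2/p)^ke^{-c_1\Gamma k/4}$, which tends to zero if $\Gamma$ is large. Hence particle $1$ is slow with probability at most $p+o(1)$, and $p$ is arbitrary. The matching upper bound in probability follows from the bound on the mean and from $K_t<N$.

\medskip
Renaming $\delta$, we have reached our main result.

\begin{thm}\label{thm}
Let $N$ hard spheres of diameter $N^{-1/2}$ on $\mathbb T^3$ be distributed according to the Gibbs measure at unit temperature, and let $r$ be the top of the spectrum of the operator \eqref{L} in $L^2(M\,dv)$. For every $\delta>0$ there are $c,C,N_0>0$ such that, for all $N\ge N_0$ and all $t\ge0$,
\[
c\,\min\big\{e^{(r-\delta)t},\,N^{1-\delta}\big\}\ \le\ 1+\langle K\rangle_t\ \le\ C\,e^{(r+\delta)t}.
\]
With probability at least $1-N^{-10}$, none of the $N$ backward clusters at time $t$ has more than $N^\delta e^{(r+\delta)t}$ elements. Moreover, \eqref{main} holds for every sequence $t=t_N\to\infty$.
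\end{thm}

Note that the theorem also controls the overlap of clusters. The probability that $B_t(1)$ meets $B_t(2)$ is at most $\EE|F_t(1)|^2/(N-1)$. Therefore the backward clusters of $j$ given particles are pairwise disjoint, except with probability $Cj^2N^{-1+\delta}e^{2(r+\delta)t}$. Up to the loss in $\delta$, this is the estimate $j^2\langle K\rangle_t^2/N$ suggested in \cite{APST} as the mechanism behind the propagation of chaos.

At inverse temperature $\beta$, a rescaling of time replaces $r$ by $r/\sqrt\beta$. The simulations of \cite{APST}, made in a box with $\beta=3$, give a rate close to $4.2$, while our lower bound $4\sqrt{\pi/3}$ is about $4.09$. The corresponding saturation times are about $1.8$ for $N=1802$ and $2.7$ for $N=101135$. This is consistent with their data at $t=2$, where the measured rate has dropped to $3.46$ in the smaller system and is still $4.19$ in the larger one.

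\end{document}
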